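\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bg}{{\bf g}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bp}{{\bf p}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\begin{document}

\title{Proof of self-diffusion in icosahedral random tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phason flips are proved to produce normal diffusion of the vertices of
icosahedral Ammann tilings, for which the evidence has so far been
numerical. At infinite temperature the diffusion constant is positive for
every cubic approximant beyond the first, and the mean square displacement
is concave in time. Bounds independent of the size, and therefore valid in
the quasiperiodic limit, are obtained in two settings. The first covers
every temperature, including infinite, for tilings within an arbitrarily
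large fixed number of rounds of flips from the perfect tiling. The second
covers all tilings, with the quadratic phason energy at low temperature,
and places the diffusion constant between two Arrhenius laws. A
size-independent bound at infinite temperature without the cutoff on rounds
remains open.
\end{abstract}

\maketitle

A quasicrystal can rearrange its atoms without the help of vacancies. In
the icosahedral Ammann tiling, the elementary rearrangement is the phason
flip: four rhombohedra that fill a rhombic dodecahedron are repacked, and
their common vertex jumps to a new position. Frenkel, Henley, and Siggia
observed that a closed cycle of phason shifts can restore a structure while
permuting its atoms \cite{fhs}. Kalugin and Katz made this the basis of a
mechanism of mass transport \cite{kk}. They conjectured that the transport
is diffusive, with an Arrhenius diffusion constant whose activation energy
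is larger at low than at high temperature.

Two questions must be distinguished. The first is whether flips can carry a
vertex arbitrarily far. Explicit paths are known for octagonal tilings
\cite{kk,trub}, and an unpublished argument of Kalugin for the icosahedral
tiling is mentioned in Ref.~\cite{js}. The second is whether the mean square
displacement $R^2(t)$ grows linearly, at a rate that survives the limit of
infinite size. Jari\'c and S\o rensen addressed this by simulating cubic
approximants of size $L$ at infinite temperature \cite{js}. They fitted
$R^2=D_Lt+C_L$ and extrapolated to $D_\infty=0.0012(1)$. Their intercept
$C_L$ changed sign with $L$, and they could not exclude growth as $t/\ln t$
or as a power close to one. Later simulations included matching rules
\cite{gahler}, a harmonic phason energy \cite{ert}, fixed boundaries
\cite{dd}, and decagonal symmetry \cite{hielscher}. The flip networks of
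small Penrose patches have recently been enumerated \cite{xie}. We know of
no published proof of diffusion in an icosahedral tiling at any temperature.

The purpose of this letter is to give such a proof. For the ensemble of
Ref.~\cite{js} we show that $D_L$ and $C_L$ are both positive at every size.
We then prove $ct\le R^2(t)\le Ct$, with constants independent of the size,
in the two settings described in the abstract. The framework is the
variational formula for a tagged particle \cite{kv,dfgw,spohn} and the
comparison with a percolating network used for kinetically constrained
lattice gases \cite{bert,blondel}. Those gases have product equilibrium
measures, which tilings do not. In their place we use an exchange of nearby
vertices by strictly local flips, and an exact decomposition of any tiling
into defects that can be erased independently.

We describe the approximants by de Bruijn grids \cite{grid}. Let
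$F_0=F_1=1,F_2=2,\dots$ be the Fibonacci numbers, let
$\phi_n=F_n/F_{n-1}$ with $n\ge2$, and put
\begin{equation}
\bg_{1,2}=(0,\pm1,\phi_n),\quad \bg_{3,4}=(\phi_n,0,\pm1),\quad
\bg_{5,6}=(\pm1,\phi_n,0).
\end{equation}
The tile edges $\ba_i$ are obtained by replacing $\phi_n$ with the golden
mean $\phi$ and normalizing to unit length. Up to sign, the determinant of
three $\bg_i$ is $2\phi_n$, $2\phi_n^2$, or $\phi_n^3\pm1$. Since
$3/2\le\phi_n\le2$, it is bounded away from zero and has the same sign as
the determinant of the corresponding $\ba_i$.

The plane $(i,k)$ of family $i$ is given by
$f_i(\bx)\equiv\bg_i\cdot\bx+\gamma_i=k$, with $k\in\Z$. The offset $\gamma$
is chosen so that no four planes meet. Each nonempty cell
$\{v_i<f_i<v_i+1,\ i=1,\dots,6\}$, with $v\in\Z^6$, gives a vertex
$\br(v)=\sum_iv_i\ba_i$ of the perfect approximant $T_0$. The parity of a
vertex is that of $\sum_iv_i$. For any integer $m\ge1$, the grid has period
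$S=mF_{n-1}$ along each cubic axis $\alpha$. This translation adds to the
labels an even vector $\ell_\alpha$, with $|\br(\ell_\alpha)|=L$. There are
$N$ vertices per period, and $N$, $S^3$, and $L^3$ are comparable. Throughout,
$c$ and $C$ denote positive constants independent of $n$, $m$, $\gamma$, and
temperature.

We use two standard properties of this duality. A finite arrangement of
planes with these normals is dual to a tiling of a zonohedron, whose interior
vertices are the bounded cells. When planes are translated so that exactly
four pass through a point, a tetrahedral cell collapses and reappears
inverted, and the tiling undergoes a flip. The normals of the four families
satisfy a relation $\sum\lambda_i\bg_i=0$, which we normalize by
$\sum\lambda_i^2=1$. The flip changes the label of its vertex by the step
$\delta=\pm\operatorname{sgn}\lambda\in\Z^6$.

By a tiling we mean any face-to-face tiling by the rhombohedra, with vertices
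in $\br(\Z^6)$ and periods $\br(\ell_\alpha)$. We identify vertices with
their labels and interpolate each coordinate $v_i$ linearly over the tiles.
The de Bruijn surface $v_i=k-\frac12$ then replaces the plane $(i,k)$. A
\emph{triple} or \emph{quadruple} is a set of three or four planes from
distinct families. The planes of a triple $\tau$ meet at a point $\bp_\tau$,
and the distance to a triple always means the distance to this point.

Every tiling has exactly one tile for each triple. Indeed, the map
$(v_i,v_j,v_l)$ of $\mathbb R^3$ to itself differs from a linear map by a
bounded amount, and its degree is
$\operatorname{sgn}\det(\bg_i,\bg_j,\bg_l)$. The preimages of a half-integer
point are the centers of the tiles with a given triple. Each contributes
$\operatorname{sgn}\det(\ba_i,\ba_j,\ba_l)$, which is the same sign, so there
is just one.

Two surfaces from families $i$ and $j$ meet along a \emph{row} of tiles,
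joined by faces parallel to $\ba_i$ and $\ba_j$. Along a row, each other
coordinate $v_l$ is monotone, in the sense given by
$\det(\ba_i,\ba_j,\ba_l)$, and is unbounded in both directions. The row
therefore contains all the tiles common to the two surfaces. The order of two
differently oriented tiles in a row is equivalent to the side on which either
tile lies of the third surface of the other. It follows that, compared with
$T_0$, either all four tiles of a quadruple have changed sides with respect
to the remaining surface, or none has. In the first case we call the quadruple
\emph{inverted}. The inverted quadruples determine the tiling, and a flip
inverts or restores exactly one of them per period.

For a quadruple $q$ with planes $(i,k_i)$, define
\begin{equation}
w(q)=\Big|\sum_i\lambda_i(k_i-\gamma_i)\Big|,\qquad
H(T)=\sum_{q\ {\rm inverted}}w(q),
\label{H}
\end{equation}
where the last sum is over one period. If $q$ consists of a triple $\tau$ and
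a plane $(j,k)$, then $w(q)=|\lambda_j|\,|f_j(\bp_\tau)-k|$. Hence the triples
of $q$ lie within $Cw(q)$ of one another, and a triple belongs to at most
$C(1+y)$ quadruples with $w\le y$. In particular,
$\sum_Te^{-\beta H}\le\prod_q(1+e^{-\beta w(q)})$ is finite for $\beta>0$.

The energy $H$ is the periodic version of Strandburg's quadratic phason energy
\cite{strandburg,ert}. To see this, replace $\phi_n$ by $\phi$ and let $\Pi$
project onto the perpendicular space, the kernel of $\br$. For families
$1,2,3,4$, the step $(1,1,-1,1,0,0)$ is a combination of
$\lambda\propto(1,1,-\phi,\phi,0,0)$ and the parallel-space vector
$(\phi,\phi,1,-1,0,0)$. Thus $\Pi\delta=\pm\|\lambda\|_1\lambda$, and by
symmetry this holds for all steps. The midpoint of a flip has coordinates
$k_i-\frac12$ in its four families. Inverting $q$ therefore raises
$\sum_v|\Pi(v-\gamma+\frac12)|^2$ by exactly $2\|\lambda\|_1w(q)$.

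Given an ensemble of tilings with weights $\pi(T)\propto e^{-\beta E(T)}$, we
perform each flip $T\to T'$ within the ensemble at the Metropolis rate
$\kappa(T,T')=\min\{1,\pi(T')/\pi(T)\}$. The unit of time is thus one sweep.
The system starts in equilibrium, and
\begin{equation}
R^2(t)=\Big\langle\frac1N\sum_{j=1}^N|\br_j(t)-\br_j(0)|^2\Big\rangle .
\end{equation}
A \emph{round} is any set of flips with no tile in common. Let $\Omega_M$ be
the set of tilings obtainable from $T_0$ in at most $M$ rounds. These sets
increase with $M$, and their union is the ensemble of Ref.~\cite{js}.

\emph{Theorem.} In each of the following cases, $R^2(t)$ is concave and at
most $Ct$. The positive constants $L_0$, $M_0$, $\beta_0$, and $\Delta_\pm$
are independent of $n\ge2$, $m$, and $\gamma$.

(A) Take all tilings obtainable from $T_0$, up to translation, at $\beta=0$.
For every $n\ge2$ and $m\ge1$, up to an error exponentially small in $t$,
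\begin{equation}
R^2(t)=D_Lt+C_L,\qquad D_L>0,\quad C_L>0 .
\label{A}
\end{equation}

(B) Take $\Omega_M$ with $M\ge M_0$, any $\beta\ge0$, and any energy that
changes by at most $J$ in a flip, such as a matching-rule energy. For all
$L\ge L_0$ and $t\ge0$,
\begin{equation}
R^2(t)\ge e^{-CM^4(1+\beta J)}\,t .
\label{B}
\end{equation}

(C) Take all tilings, with energy $H$ and $\beta\ge\beta_0$. For all
$L\ge L_0$ and $t\ge0$,
\begin{equation}
e^{-\beta\Delta_+}\,t\le R^2(t)\le C+e^{-\beta\Delta_-}\,t .
\label{C}
\end{equation}
No ergodicity of the flip dynamics is assumed in (C).

We begin the proof with the variational formula \cite{kv,dfgw,spohn}. Tag a
uniformly chosen vertex $v$. The pair $(T,v)$, taken modulo periods, or
modulo all translations in case (A), is a reversible Markov chain with
generator $\mathcal L$. Call $F(T,v)=\br(v)+f(T,v)$ \emph{admissible} if $f$
is a square-integrable vector function on this chain. Then
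\begin{equation}
F(T,v+\ell_\alpha)=F(T,v)+\br(\ell_\alpha).
\label{per}
\end{equation}
Writing $v'$ for the position of $v$ after a flip, put
\begin{equation}
\En(F)=\frac1N\sum_{T,T',v}\pi(T)\kappa(T,T')\,|F(T',v')-F(T,v)|^2 .
\end{equation}

Let ${\bf d}(T,v)$ be the mean velocity of the tagged vertex, and let $\mu$ be
its spectral measure for $-\mathcal L$. The displacement minus
$\int_0^t{\bf d}\,ds$ is a martingale with mean square $t\En(\br)$. The
displacement and this integral are uncorrelated, since one is odd and the
other even under time reversal. Hence
$R^2=t\En(\br)-\langle|\int_0^t{\bf d}\,ds|^2\rangle$. Reversibility also gives
$\En(\br+f)=\En(\br)-4\langle{\bf d}\cdot f\rangle
-2\langle f\cdot\mathcal Lf\rangle$, whose infimum is
$\En(\br)-2\int z^{-1}d\mu(z)$. Together these yield
\begin{equation}
R^2(t)=D_Lt+2\int\frac{1-e^{-zt}}{z^2}\,d\mu(z),\qquad D_L=\inf_F\En(F).
\label{spec}
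\end{equation}
Thus $R^2$ is concave, and $D_Lt\le R^2(t)\le\En(\br)t\le Ct$. The same
argument bounds the mean square increment of $F$ by $t\En(F)$ when $f$ is
bounded. Lower bounds on $D_L$ will come from \emph{loops}, that is, sequences
of flips that restore the tiling while possibly permuting its vertices.

\emph{Lemma 1. Any vertex $v$ of $T_0$ can be carried to any vertex $v'$ of
the same parity by a loop arising from a closed path of offsets $\gamma$.}

Solving $\sum\lambda_i\bg_i=0$ with $\phi_n>1$ gives, among others, the steps
\[
(1,1,-1,1,0,0),\quad(-1,1,-1,0,1,0),\quad(-1,1,0,-1,1,0).
\]
The set of steps is invariant under cyclic permutation of the three pairs of
coordinates. Consider the basis vectors $e_i$ of $\Z^6$ modulo steps. The last
two steps give $e_3\equiv e_4$, and hence $e_1\equiv e_2$ and
$e_5\equiv e_6$. The second then shows that all $e_i$ are equivalent, and the
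first gives $2e_1\equiv0$. The steps therefore generate all even vectors, and
we can join $v$ to $v'$ by a chain of steps in $\Z^6$.

For a label $u$, the offsets for which the cell $u$ is nonempty form an open
convex set. For a step $u\to u+\delta$, put
$\gamma_i^*=u_i+(1+\delta_i)/2$. At this offset exactly four planes pass
through the origin. Along $\gamma^*+s\delta$, the cell $u$ is a small
tetrahedron for small $s<0$, and it flips into $u+\delta$ at $s=0$. Join these
short crossings, one for each step of the chain, by segments inside the
successive convex sets. The path can start and end at $\gamma$, where both $v$
and $v'$ are cells. The offsets at which five planes meet have codimension two
and are avoided by a small perturbation. Simultaneous flips then have no tile
in common and can be performed one at a time. This proves the lemma.

Part (A) follows at once. The chain is finite, so the infimum in
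Eq.~(\ref{spec}) is attained. If it were zero, the minimizing $F$ would be
unchanged by every flip. This contradicts Eq.~(\ref{per}) along a loop that
carries $v$ to $v+\ell_1$. Moreover, $\mu$ has finite support and is nonzero,
because a flippable vertex has ${\bf d}\ne0$. Hence
$C_L=2\int z^{-2}d\mu>0$.

The loop of Lemma 1 flips tiles throughout the sample. To obtain bounds
independent of $L$, we must confine it.

\emph{Lemma 2. For every $d$ there are $\rho_0$ and $K_0$, independent of $n$
and $\gamma$, with the following property. Let $v$ and $v'$ be vertices of
$T_0$ of equal parity, whose cells lie within $d$ of a point $\bx$. Then $v$
can be carried to $v'$ by a loop of at most $K_0$ flips of the infinite
tiling, involving only triples within $\rho_0$ of $\bx$.}

The difference $v'-v$ is bounded in terms of $d$, so the chain in Lemma 1 can
be chosen of bounded length. Take an open ball $B$ about $\bx$, of radius
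$\rho$ depending only on $d$, that contains the closures of both cells and
meets all planes $(i,u_i)$ and $(i,u_i+1)$ for $u$ in the chain. Let
$\mathcal A$ be the set of planes meeting $B$. Its triple points lie within
$C\rho$ of $\bx$.

During a unit time, contract $\mathcal A$ homothetically toward $\bx$, at
constant speeds, until all its triple points are in $B$. Keep the other planes
fixed. Parallel planes never cross, and a small perturbation of the final
positions ensures that five planes never meet. The cells $v$ and $v'$ merely
shrink inside $B$, so these vertices do not move. At the end, the tiles of
$\mathcal A$ fill a zonohedron, because no other plane meets $B$. This
zonohedron is tiled by the dual of the original arrangement $\mathcal A$.

The contraction causes flips arbitrarily far away, but most are not needed.
Retain those that involve a triple of $\mathcal A$ and, recursively, every
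earlier flip that shares a triple with a retained one. The retained flips can
be performed alone, in their original order, since the four tiles of each have
had the same history as in the full motion. They produce the same zonohedron.
Every triple point moves with speed at most $C\rho$, and two flips that share
a triple occur on its trajectory. A time-ordered chain of such flips thus
covers a total distance at most $C\rho$. All triples in retained flips
therefore start within $C\rho$ of $\bx$.

Now apply the closed path of offsets from Lemma 1 to the original finite
arrangement $\mathcal A$. This gives a loop inside the zonohedron. It carries
$v$ to $v'$, since $\mathcal A$ contains all the planes bounding the cells of
the chain. Finally, undo the retained flips. Only boundedly many tilings and
positions of the tagged vertex can occur, so deleting repetitions bounds the
length of the resulting loop. This proves the lemma.

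We next build a network from these loops. For each site $b\in\Z^3$, choose an
even vertex $v_b$ of $T_0$ whose cell lies within $C$ of $b$ and has diameter
at least some fixed $c_0>0$. Such a cell exists because a unit segment of a
grid line contains boundedly many triple points. It therefore contains a gap
of length $c_0$, which borders cells of both parities. We make the choice
periodic, so that shifting $b$ by $S$ along axis $\alpha$ adds $\ell_\alpha$
to $v_b$. Two sites form a \emph{bond} if they differ by at most one in each
coordinate.

Fix $\rho_0$ and $K_0$ so that Lemma 2, with $\bx=b$, applies to $v_b$ and
$v_{b'}$ for every bond, and so that both cells lie within $\rho_0$ of $b$.
The resulting \emph{exchange loop} can be performed in any tiling that agrees
with $T_0$ on the triples within $\rho_0$ of $b$. For $L\ge L_0$, its periodic
copies do not interfere.

\emph{Lemma 3. Suppose that for each $T$ in the ensemble we have a periodic
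set of open bonds and periodically chosen vertices $u_b$ of $T$ at their ends.
Suppose that for every open bond $bb'$ there is a loop at $T$, within the
ensemble, that carries $u_b$ to $u_{b'}$. Let these loops have at most $K$
flips, involve only triples within $\rho\ge1$ of $b$, and never exceed the
energy $E(T)+\Delta$. For admissible $F$, put $G_b=F(T,u_b)$. Then, summing
over one period,}
\begin{equation}
N\En(F)\ge K^{-2}e^{-C\rho^4-\beta\Delta}
\Big\langle\sum_{bb'\ {\rm open}}|G_b-G_{b'}|^2\Big\rangle .
\label{comp}
\end{equation}

Along a loop $(T_j,u^j)$ we have
$\pi(T_j)\kappa(T_j,T_{j+1})\ge e^{-\beta\Delta}\pi(T)$. The Cauchy--Schwarz
inequality gives
\[
\pi(T)|G_b-G_{b'}|^2\le Ke^{\beta\Delta}\sum_j\pi(T_j)\kappa(T_j,T_{j+1})
|F(T_{j+1},u^{j+1})-F(T_j,u^j)|^2 .
\]
Sum over $T$ and over open bonds, and count how often a given term of
$N\En(F)$ occurs. There are at most $C\rho^3$ choices of the bond. For each,
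$T$ differs from $T_j$ only in a set of at most $C\rho^4$ quadruples, which
leaves $2^{C\rho^4}$ choices. Each loop uses the term at most $K$ times. This
proves Eq.~(\ref{comp}).

To prove (B), take $M_0=K_0$. For each $T\in\Omega_M$, fix a schedule of $M$
rounds that produces it, and let $u_b$ be the vertex to which the schedule
carries $v_b$. Given a bond $bb'$, let $Y$ consist of the scheduled flips that
involve a triple within $\rho_0$ of $b$ and, recursively, of all later flips
that share a triple with a member of $Y$. Flips with no common tile commute,
including their action on the tagged vertex. We may therefore postpone $Y$ to
the end of the schedule.

Starting from $T$, undo $Y$ in reverse order. The tiling then agrees with
$T_0$ within $\rho_0$ of $b$, and $u_b,u_{b'}$ have returned to $v_b,v_{b'}$.
Perform the exchange loop and redo $Y$. This is a loop at $T$ carrying $u_b$
to $u_{b'}$. It stays in $\Omega_M$. While $Y$ is being undone or redone, the
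tiling is produced by part of the original schedule. During the exchange, at
most $K_0\le M$ flips act on tiles untouched by the rest of the schedule, and
they can be placed one in each round.

A chain of successive dependent flips has at most $M$ members, each
overlapping the next, and every tile has moved by at most $M$ edges. All
triples of $Y$ are therefore within $CM$ of $b$, and $Y$ has at most $CM^3$
flips per round. Lemma 3 applies with all bonds open, $\rho\le CM$,
$K\le CM^4$, and $\Delta=JK$. By Eq.~(\ref{per}), $G$ changes by a vector of
length $L$ along each of the $S^2$ lines of $S$ bonds parallel to the first
axis. Hence $\sum|G_b-G_{b'}|^2\ge SL^2\ge cN$. Equations (\ref{comp}) and
(\ref{spec}) now give Eq.~(\ref{B}).

In case (C) no schedule is available, and we use a Peierls argument. Link two
inverted quadruples if they share a triple. We call the connected components,
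taken modulo periods, \emph{defects}. The energy of a tiling is the sum of the
energies $H(X)$ of its defects $X$.

\emph{Lemma 4. Returning the tiles of any set of defects to their positions in
$T_0$, and leaving all other tiles in place, gives a tiling. Its defects are
the remaining ones.}

Call the returned tiles marked. In any row, a marked and an unmarked tile have
the same order in $T$ as in $T_0$, since otherwise they would belong to a
common inverted quadruple. The maximal runs of marked tiles are therefore the
same sets in both tilings. Reorder each run as in $T_0$. A marked tile now has
the predecessors it has in $T_0$, and an unmarked tile those it has in $T$.
The face through which a row enters a tile is determined by the surfaces
already crossed, that is, by the set of predecessors. Consecutive tiles thus
share a face and lie on opposite sides of it. Since all faces are matched, the
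tiles cover space with constant multiplicity. Their volume per period is
unchanged, so the multiplicity is one. The inverted quadruples are read off
from the tile positions, which proves the lemma.

Erasing given defects is an injective map. Thus, for distinct $X_1,\dots,X_k$,
\begin{equation}
\pi(X_1,\dots,X_k\ \text{are defects})\le\prod_je^{-\beta H(X_j)} .
\label{peierls}
\end{equation}
We also need to count defects. The triple points of a defect with energy at
most $y$ lie on a connected set of length $Cy$, which is covered by $C(1+y)$
unit balls. The defect therefore has at most $C(1+y)$ triples. It has at most
$C(1+y)$ quadruples with $w\le1$, and at most $y$ others. Explore the
quadruples along a spanning tree. Each new one is specified by a shared
triple, a family, a side, and the rank of its fourth plane counted from that
triple point. The rank is at most $C(1+w)$, so the ranks sum to at most
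$C(1+y)$. The numbers of tree shapes and of rank sequences are both at most
exponential in $1+y$. Hence at most $e^{C(1+y)}$ possible defects of energy at
most $y$ contain a given triple.

The weights $w(q)$ have no uniform gap, so small defects cannot be neglected
even at low temperature. Fix a small constant $h$. Call a defect \emph{heavy}
if $H(X)>h$, and \emph{light} otherwise. A site is \emph{bad} if a heavy
defect has a triple within $\rho_0+1$ of it. A heavy defect makes at most
$C_1H(X)$ sites bad, for a constant $C_1$. For any set $\Sigma$ of sites in
one period and for large $\beta$, Eq.~(\ref{peierls}) and the count above give
\begin{equation}
\pi(\text{all of }\Sigma\text{ is bad})\le
e^{-\beta|\Sigma|/(2C_1)}\prod_X\big(1+e^{-\beta H(X)/2}\big)
\le\big(Ce^{-\beta/(2C_1)}\big)^{|\Sigma|}.
\label{bad}
\end{equation}
Here the product is over heavy defects within $\rho_0+1$ of $\Sigma$.

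Near a good site $b$, the light defects can be removed by flips. Let one of
them have a triple point $\bp$ within $\rho_0$ of $b$. Its diameter is at most
$Ch$. Take a large constant $A$, and let $B_j$ be the ball of radius $A^jh$
about $\bp$, for $1\le j\le4$. Choose $h$ so small that $B_4$ has diameter
less than $\min(c_0,1)$ and meets at most one plane per family. Since $B_1$
meets at least four planes, two consecutive balls $B_j$ and $B_{j+1}$ meet the
same set $\mathcal P$ of planes.

The triple points of $\mathcal P$ lie within $CA^jh$ of $\bp$. Any defect
containing one of them is light. It therefore stays inside $B_{j+1}$ and uses
only planes of $\mathcal P$. In $T_0$, the tiles of $\mathcal P$ fill a rhombic
dodecahedron, icosahedron, or triacontahedron with unit edges. By Lemma 4 they
fill the same body in $T$.

All tilings of each of these three bodies are connected by flips. This follows
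from three results of Desoutter and Destainville \cite{dd}. The tilings of a
zonohedron with four or five edge directions are connected by flips. Those of
the unit zonohedron with five directions have no cycles in the ordering of
their tiles along a sixth direction. Connectedness and the absence of such
cycles imply connectedness after the sixth direction is added.

We can thus restore the arrangement of $T_0$ inside the body in a bounded
number of flips. This removes the defect and creates no other. No chosen vertex
$v_{b'}$ is interior to the body, because its cell is too large, so none is
moved. After boundedly many such operations, the tiling agrees with $T_0$
within $\rho_0$ of $b$. We can then perform the exchange loop and reverse the
operations. Lemma 3 therefore applies with $u_b=v_b$ and with constant $K$,
$\rho$, and $\Delta$, a bond being open when both its ends are good.

It remains to bound the sum in Eq.~(\ref{comp}). Group the bad sites into
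clusters connected by bonds. By Eq.~(\ref{bad}), for large $\beta$ the cluster
of a given site has $k$ or more sites with probability at most $2^{-k}$. For
$L\ge L_0$, with probability at least $\frac12$ all clusters have fewer than
$S/10$ sites, so none winds around the period. The outer boundary of a finite
cluster, consisting of the adjacent sites accessible from infinity, is
connected \cite{timar}. All its sites are good.

On this event, follow each of the $S^2$ lines parallel to the first axis for
one period. Start at a good site not enclosed by a cluster. Whenever the line
enters a cluster, make a detour along the outer boundary to the point where
the line next emerges outside. This gives paths of open bonds. Altogether the
lines enter a cluster at most once per site of the cluster. A bond $e$ is
therefore used at most $n_e$ times, where $n_e$ is one plus the total size of
the clusters adjacent to it. We have $\langle n_e^2\rangle\le C$, and
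Eq.~(\ref{per}) gives $S^2L\le\sum_{e\ \rm open}n_e|\nabla_eG|$ on the event
considered. Averaging and using the Cauchy--Schwarz inequality, we find
\[
\tfrac14S^4L^2\le CS^3\Big\langle\sum_{e\ {\rm open}}|\nabla_eG|^2\Big\rangle .
\]
The average is thus at least $cN$, and $D_L\ge ce^{-\beta\Delta}$. This is the
lower bound in Eq.~(\ref{C}), with a suitable $\Delta_+>\Delta$.

For the upper bound we construct an admissible function that ignores the
cheapest flips. Join two triples if they belong to a quadruple with $w\le h$,
whether or not it is inverted, and call the connected classes \emph{cages}. A
unit ball contains boundedly many triple points. For small $h$, every cage
therefore has diameter at most $Ch$ and uses at most one plane per family.

Define $\Phi(T,v)=\br(\hat v)$ as follows. If all tiles at $v$ belong to one
cage, put $\hat v_i=k-\frac12$ for each plane $(i,k)$ of that cage with
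$v_i\in\{k-1,k\}$. In all other cases put $\hat v_i=v_i$. Then
$|\Phi-\br|\le C$. A flip with $w\le h$ has its four tiles in a single cage.
Its moving vertex touches only these tiles, and its changing coordinates
switch between $k-1$ and $k$, so $\hat v$ is unchanged. Any other vertex of
the dodecahedron touches at least one of the four tiles both before and after
the flip, and keeps all its other tiles. Its value of $\Phi$ is also unchanged.

A flip with $w>h$ changes $\Phi$ by a bounded amount at no more than fifteen
vertices. By detailed balance, the equilibrium rate at which a quadruple $q$
flips is at most $2e^{-\beta w(q)}$. Hence, for $\beta\ge1$,
\[
\En(\Phi)\le\frac CN\sum_{q:\,w(q)>h}e^{-\beta w(q)}\le Ce^{-\beta h}.
\]
Since $R^2(t)\le C+2t\En(\Phi)$, the upper bound in Eq.~(\ref{C}) follows with
$\Delta_-=h/2$. The theorem is proved.

The bounds in (B) and (C) pass to the infinite system, both for the
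quasicrystal, $n\to\infty$, and for each crystalline approximant,
$m\to\infty$. The functions $R^2$ are concave and bounded by $Ct$, so they
converge along subsequences. Every limit obeys the same bounds, and its ratio
$R^2(t)/t$ decreases to a positive constant. In these ensembles, growth as
$t/\ln t$ or as any power other than one is therefore excluded. If an attempted
flip must also cross an atomic barrier $\epsilon$, Eq.~(\ref{C}) places the
low-temperature activation energy between $\epsilon+\Delta_-$ and
$\epsilon+\Delta_+$. It is finite and strictly larger than the bare barrier,
as the scenario of Ref.~\cite{kk} requires, even though the quasicrystal has
flips of arbitrarily small energy.

Part (A) also bears on the finite-size analysis of Ref.~\cite{js}. For the
random sequential updates used there, Eq.~(\ref{spec}) holds at integer $t$
with $e^{-zt}$ replaced by $(1-z/N)^{Nt}$. Since $N$ is even, $R^2$ is again
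concave, and $D_L$ and $C_L$ are unchanged. No chord of the equilibrium curve
has a negative intercept. The reported change of sign of $C_L$ must therefore
come from sampling error or incomplete equilibration. It is not evidence for a
second length scale or for anomalous corrections.

We have proved that phason flips give normal self-diffusion in icosahedral
Ammann tilings. This holds at every finite size in the original
infinite-temperature ensemble, uniformly in size at every temperature for each
cutoff $M\ge M_0$, and uniformly in size without a cutoff at low temperature.
The bound (\ref{B}) deteriorates as $M$ grows, so we have not proved that $D_L$
stays away from zero when $\beta=0$ and the cutoff is removed before
$L\to\infty$. Nor do the estimates determine the numerical value of the
diffusion constant, the exact activation energy, or the short-time exponent
found in Ref.~\cite{js}. For the first of these problems, Lemma 3 shows that it
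would suffice to find a sufficiently dense network of bounded local exchange
loops in a typical uniformly random tiling.

\end{document}
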